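# One exceptional set: a short proof of the Bayart–Darji–Pires theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart, Darji and Pires characterized the topologically transitive and the mixing composition operators $\varphi\mapsto\varphi\circ f$ on admissible Banach function spaces. We give a short, self-contained proof of both characterizations in full generality. It passes through a simpler criterion: for each set $A$ of finite measure, the inclusion $A\cup f^{-k}A\subset E\cup f^{-k}E$ should hold for a single set $E$ of small measure. Necessity comes from one pointwise identity, and sufficiency from one explicit formula. The only outside fact used is the first Borel–Cantelli lemma.

## 1. The theorem

Let $(X,\mathcal B,\mu)$ be a $\sigma$-finite measure space. Sets denoted by letters are measurable. Let $f:X\to X$ be measurable and nonsingular, meaning that preimages of null sets are null. We do not assume that $f$ is injective or bimeasurable.

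Let $\mathcal X\subset L^0(\mu)$ be a real or complex Banach space on which $T\varphi=\varphi\circ f$ is a bounded operator. Write $\mathcal S$ for the simple functions that vanish outside a set of finite measure. As in [BDP], assume:

- **(H1)** $\mathcal S\subset\mathcal X$.
- **(H2)** $\mathcal S$ is dense in $\mathcal X$.
- **(H3)** For every $\varepsilon>0$ there is $\delta>0$ such that $\|\psi\|<\delta$ implies $\mu\{|\psi|\ge1\}<\varepsilon/2$.
- **(H4)** For all $M,\eta>0$ there is $\varepsilon>0$ such that $\|\psi\|<\eta$ whenever $\psi\in\mathcal X$, $|\psi|\le M\chi_E$ and $\mu(E)<\varepsilon$.

These hold in $L^p(\mu)$ for $1\le p<\infty$. In [BDP] the space $\mathcal X$ is also assumed to be a lattice, which we do not need.

The operator $T$ is *topologically transitive* if, for all nonempty open $U,V\subset\mathcal X$, we have $T^kU\cap V\ne\emptyset$ for some $k\ge0$. It is *mixing* if, for all such $U,V$, this holds for all large $k$.

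The condition written $f^{-1}(\mathcal B)=\mathcal B$ in [BDP] is to be read modulo null sets:

$$
\text{for every }A\in\mathcal B\text{ there is }A'\in\mathcal B\text{ with }\mu(A\,\triangle\, f^{-1}A')=0. \tag{$\Sigma$}
$$

This reading is forced, as observed in [GG, Example 2.10]. Indeed, adjoining two null points with the same image changes neither $\mathcal X$ nor $T$, but destroys literal equality. Literal equality implies $(\Sigma)$, so the sufficiency statement below holds under either reading.

**Theorem.** *The following are equivalent. They are also equivalent when the bracketed wording is used throughout, with $E,B,C$ allowed to depend on $k$.*

**(a)** *$T$ is topologically transitive [mixing].*

**(b)** *$(\Sigma)$ holds and, whenever $\mu(A)<\infty$ and $\varepsilon>0$, for some $k\ge1$ [for all large $k$] there is a set $E$ with $\mu(E)<\varepsilon$ and*

$$
A\cup f^{-k}A\ \subset\ E\cup f^{-k}E. \tag{1}
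$$

**(c)** *$(\Sigma)$ holds and, whenever $\mu(A)<\infty$ and $\varepsilon>0$, for some $k\ge1$ [for all large $k$] there are sets $B\subset A$ and $C$ with*

$$
\mu(A\setminus B)<\varepsilon,\qquad \mu(f^{-k}B)<\varepsilon,\qquad f^k(B)\subset C,\qquad \mu(C)<\varepsilon. \tag{2}
$$

The equivalence (a)$\Leftrightarrow$(c) is the main theorem of Bayart, Darji and Pires [BDP, Theorem 1.1]. Its bracketed form is their Theorem 1.2. The latter does not require $B\subset A$, but one can always replace $B$ by $B\cap A$.

### Previous work

Salas [S] treated weighted shifts. Kalmes [K] treated continuous injective maps of $\sigma$-compact spaces with locally finite measure. The general theorem is due to [BDP].

Gomes and Grosse-Erdmann [GG, Section 2] gave a detailed proof along the same lines. They dispensed with the lattice assumption, replaced (H4) by a formally weaker condition, and showed that transitivity implies weak mixing. Choe and Ju [CJ, Theorem 3.3] adapted that proof to Furstenberg families. Bayart and Matheron [BM] obtained analogues for supercyclicity.

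### What is new

The contributions are the proof in Section 2 and the one-set criterion (b) for general $\sigma$-finite measures. The criterion extends the finite-measure run-away condition of [BDP, Corollary 1.3]. Section 3 compares the proof with the earlier ones. Section 4 shows that it also gives the strengthened versions in [GG] and [CJ].

The idea behind (1) is as follows. The equations $\varphi=u$ and $\varphi\circ f^k=v$ prescribe two values for $\varphi$ at the point $y=f^k(x)$, namely $u(y)$ and $v(x)$. For $u=2\chi_A$ and $v=-2\chi_A$, these values conflict exactly when $x$ or $y$ lies in $A$. In that case $x$ or $y$ must lie in the set $E$ where one of the equations fails.

## 2. Proof

### (a) ⇒ (b)

If $A$ is null, take $E=A$ in (1) and $A'=\emptyset$ in $(\Sigma)$. So we may assume $0<\varepsilon<\mu(A)<\infty$. Take $\delta$ from (H3). By (a), for some $k\ge0$ [for all large $k$] there is $\varphi\in\mathcal X$ such that

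$$
p=\varphi-2\chi_A\qquad\text{and}\qquad q=\varphi\circ f^k+2\chi_A
$$

have norm less than $\delta$. Fix a representative of $\varphi$, so that these formulas hold at every point. The set $E=\{|p|\ge1\}\cup\{|q|\ge1\}$ has measure less than $\varepsilon$, and

$$
q-p\circ f^k=2\chi_A+2\chi_A\circ f^k. \tag{3}
$$

If $x\in A\cup f^{-k}A$, the right side of (3) is at least $2$ at $x$, so $|q(x)|\ge1$ or $|p(f^kx)|\ge1$. This proves (1). Also $k\ne0$, since otherwise (1) would give $A\subset E$.

The same set $E$ gives $(\Sigma)$. Outside $E$ we have $|\varphi\circ f^k+2\chi_A|<1$, so there $A$ coincides with

$$
\{|\varphi\circ f^k|>1\}=f^{-1}D,\qquad\text{where } D=\{|\varphi\circ f^{k-1}|>1\}.
$$

Taking $\varepsilon=2^{-n}\mu(A)$ yields sets $D_n$ with $\sum_n\mu(A\,\triangle\, f^{-1}D_n)<\infty$. By Borel–Cantelli, $A=f^{-1}(\limsup_n D_n)$ up to a null set. Since $\mu$ is $\sigma$-finite, taking countable unions gives $(\Sigma)$ for all sets.

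### (b) ⇒ (c)

Take $B=A\setminus E$ and $C=E$. Then $A\setminus B\subset E$, while (1) gives $B\subset f^{-k}E$ and $f^{-k}B=f^{-k}A\setminus f^{-k}E\subset E$. Hence (2) holds.

### (c) ⇒ (a)

Let $U,V$ be nonempty and open. By (H2) they contain balls of some radius $2\eta>0$ centred at $u\in\mathcal S$ and $v=\sum_{j=1}^m c_j\chi_{A_j}\in\mathcal S$, respectively. Let $A$ be a set of finite measure outside which $u$ and $v$ vanish. Fix $M>\sup|u|+\sum_j|c_j|$ and take $\varepsilon$ from (H4). It suffices to show that $T^kU\cap V\neq\emptyset$ whenever $k$, $B\subset A$ and $C$ satisfy (2).

Since $f$ is nonsingular, applying $(\Sigma)$ $k$ times gives sets $A_j'$ with $f^{-k}A_j'=A_j$ up to null sets. Thus $w=\sum_jc_j\chi_{A_j'}$ satisfies $|w|\le M$ and $w\circ f^k=v$ almost everywhere. Put

$$
\varphi=\chi_B\,u+\chi_C\,w\in\mathcal S. \tag{4}
$$

Then, almost everywhere,

$$
\begin{aligned}
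\varphi-u&=\chi_C\,w-\chi_{A\setminus B}\,u,\\
T^k\varphi-v&=\chi_{f^{-k}B}\,(u\circ f^k)-\chi_{A\setminus f^{-k}C}\,v .
\end{aligned}\tag{5}
$$

By (2), $A\setminus f^{-k}C\subset A\setminus B$, and each of the four terms on the right is a simple function bounded by $M$ that vanishes outside a set of measure less than $\varepsilon$. By (H1) and (H4), each has norm less than $\eta$. Hence $\varphi\in U$ and $T^k\varphi\in V$. $\qquad\blacksquare$

## 3. Comparison with the earlier proofs

The proofs in [BDP], [GG] and [CJ] share one scheme with three parts. Each part is simplified above.

**Necessity of (2).** The earlier proofs approximate $2\chi_A$ and $4\chi_A$. They introduce two level sets $C,D$ of $\varphi$ and put $B=A\cap D\cap f^{-k}C$. They then estimate the measures of four sets separately: $A\setminus D$, $A\setminus f^{-k}C$, $f^{-k}B$ and $C$. Identity (3) eliminates $\varphi$ instead. Only one set has to be estimated, and its measure is small directly by (H3). All four parts of (2) then follow from the inclusion (1).

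**Necessity of $(\Sigma)$.** The earlier proofs pass to the density of the range of $T$ and invoke a separate characterization of composition operators with dense range. That result is Whitley's, for $L^2$ ([W]; see also [SM, Corollary 2.2.8]). It is cited in [BDP], and [GG] refers the reader to its proof for general $\mathcal X$. Here $(\Sigma)$ is read off from the set $E$ already constructed, by a standard limiting argument written out in full.

**Sufficiency.** The earlier proofs first replace both target functions by their restrictions to $B$. They lift the level sets of the second restriction to subsets of $C$ and cut these subsets out of $B$. They then assemble $\varphi$ from the pieces and estimate each error in two stages. Formula (4) needs no intermediate approximation and no disjointness, and (5) displays both errors exactly.

Two ideas are retained from [BDP]: testing transitivity on multiples of $\chi_A$, and lifting a simple function through $f^k$. Writing $\varphi$ as a sum of two terms, one for each target, is the familiar device from the proof of the Kitai and Gethner–Shapiro criteria [GP, Chapter 3]. Neither criterion is used.

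## 4. The later strengthenings

Nothing in this section is needed for the theorem.

**Weak mixing** [GG, Theorem 2.11]. In (c)$\Rightarrow$(a), finitely many pairs $(U,V)$ can be treated at once: take the union of their sets $A$ and the least of their numbers $\varepsilon$. One $k$ then serves all the pairs. Thus if $T$ is transitive, so is $T\oplus T$.

**Furstenberg families** [CJ, Theorem 3.3, (1)$\Leftrightarrow$(3)]. Let $\mathcal F$ be a nonempty family of nonempty sets of positive integers, closed under taking supersets. No step in Section 2 changes $k$. So the theorem and its proof remain valid with "for all $k$ in some member of $\mathcal F$" in place of "for all large $k$", both in the definition of mixing and in (b) and (c).

**Finite measure** [BDP, Corollary 1.3]. If $\mu(X)<\infty$, it suffices to check (1) for $A=X$. With $B=X\setminus E$, it then says exactly that $B\cap f^k(B)=\emptyset$. Hence $T$ is transitive if and only if $(\Sigma)$ holds and, for each $\varepsilon>0$, there are $B$ and $k\ge1$ with $\mu(X\setminus B)<\varepsilon$ and $B\cap f^k(B)=\emptyset$. If $f$ is injective and bimeasurable, $(\Sigma)$ is automatic, with $A'=f(A)$.

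**The hypotheses of [GG].** That paper keeps (H1), (H2) and an equivalent form of (H3). It replaces (H4) by a condition equivalent to

$$
\|\chi_E\|\to0\quad\text{as}\quad\mu(E)\to0; \tag{6}
$$

see [GG, Remark 2.2 and Lemma 2.4]. We used (H4) only for the four terms in (5). Their nonzero values lie in a finite set $F$ that depends only on $u$ and the $c_j$, and not on $k$, $B$ or $C$. Each term therefore has the form $\sum_{t\in F}t\chi_{E_t}$ with $\mu(E_t)<\varepsilon$. By (6), its norm is less than $\eta$ once $\varepsilon$ is small enough. So the proof also works with (6) in place of (H4).
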